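\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\xhdr}[1]{\paragraph{\bf #1}}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{On Optimal Coordination in Tree Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a discrete preference game, each member of a social network picks a point
of a finite metric space, and pays for her distance from a favorite point and
from the points picked by her neighbors. Chierichetti, Kleinberg and Oren
showed that the price of stability is $1$ when the metric is a tree metric and
the weight $\alpha$ on the favorite point is a rational number at most
$\frac12$. Their proof compares the medians of a sequence of node-weighted
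trees.

We give a proof of a few lines, based on one fact: if a player gains by moving
along a path in the tree, then moving her across just the first edge of that
path lowers the social cost. This shows that \emph{every} optimal solution is
a Nash equilibrium, for every real $\alpha\le\frac12$. The same step gives
short proofs of their tight bounds for $\alpha>\frac12$, which we extend from
two strategies to all trees, and for anchored preference games.
\end{abstract}

\section{Introduction}

A person choosing a candidate, or a firm choosing a technical standard, usually
has a favorite option and also has reasons to stay close to what others choose.
Someone who gives way to her neighbors helps them as well as herself, but she
counts only her own share of the benefit. One would therefore expect the
arrangement that is best for the group to be unstable, with some of its members
drifting back toward their favorites.

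\xhdr{Discrete Preferences on a Tree}
Chierichetti, Kleinberg and Oren \cite{cko} introduced \emph{discrete
preference games} to study this tension when there are finitely many options.
The options form a metric space, and a player puts weight $\alpha$ on the
distance to her favorite and weight $1-\alpha$ on the distance to each
neighbor. In general, the cheapest equilibrium can cost nearly twice as much as
the optimum. The central theorem of \cite{cko} says that the gap disappears
when the options are the nodes of a tree, as with positions on a spectrum or
categories in a hierarchy:
\begin{quote}
\emph{For a tree metric and rational $\alpha\le\frac12$, some optimal solution
is a Nash equilibrium} \cite[Theorem 4.6]{cko}.\footnote{Our numbering and our
descriptions of proofs refer to the arXiv version of \cite{cko}.}
\end{quote}

The original proof selects an optimal solution of least potential, and then
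seeks a strategy that minimizes a player's own cost and the social cost at the
same time. It expresses the two sets of minimizers as the medians of two trees
with integer node weights, and shows that medians coincide with separators. A
parity argument handles a unit change in one weight, a second argument handles
sums of weights, and a chain of auxiliary weightings then produces a common
median. We are not aware of any other proof.

\xhdr{Moving Across One Edge}
Our proof does not look for minimizers of either cost. Suppose that a player
has a profitable deviation, and consider the first edge on the way to it. Her
own preference can outweigh less than one neighbor, so at least half of her
neighbors must have chosen strategies beyond this edge. If she crosses the edge
and stops, she gains and her neighbors as a group do not lose. Hence the
solution she started from was not optimal.

The ingredients of this argument are familiar. Comparing the weights on the two
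sides of an edge is the classical way to find a median of a tree
\cite{goldman}, and our Observation~\ref{obs:edge} is a form of the convexity
of tree distances \cite{dfl}. Lolakapuri et al.\ \cite{lbnpd} use single-edge
moves, together with the median characterization from \cite{cko}, to compute
equilibria on trees. When there are only two strategies, the integrality of the
neighbor count was used to show that an optimum is stable both in
\cite[Claim 3.4]{cko} and, for a closely related game, by Ferraioli, Goldberg
and Ventre \cite{fgv}. What we add is that this count, taken at one edge,
already proves the theorem for all trees.

\xhdr{Overview of Results}
Section~\ref{sec:tree} contains the whole proof of the main theorem. The
conclusion is somewhat stronger than the original one, since it covers all
optimal solutions and irrational $\alpha$.

The remaining sections are not needed for that proof; they reuse it to obtain
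two more results of \cite{cko}. Section~\ref{sec:large} treats
$\alpha>\frac12$, where the tight bound for two strategies
\cite[Theorem 3.5]{cko} turns out to hold on every tree.
Section~\ref{sec:anchored} treats anchored preference games, deriving
\cite[Claims 6.1 and 6.3]{cko} from a single calculation.

\section{Preliminaries}

The players are the nodes of a finite undirected graph $G=(V,E)$, and $N(i)$
is the set of neighbors of player $i$. The strategies are the nodes of a finite
tree $T$ with positive edge lengths, and $d(p,q)$ is the length of the path
from $p$ to $q$ in $T$. Player $i$ has a preferred strategy $s_i$. Given
$\alpha\in[0,1]$, her cost under the strategy vector $z$ is
$$c_i(z)=\alpha\, d(z_i,s_i)+(1-\alpha)\sum_{j\in N(i)} d(z_i,z_j).$$
Each edge of $G$ is paid for at both ends, so the \emph{social cost}
$c(z)=\sum_i c_i(z)$ equals
$$c(z)=\alpha\sum_{i\in V} d(z_i,s_i)+2(1-\alpha)\sum_{\{i,j\}\in E} d(z_i,z_j).$$

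We write $(x,z_{-i})$ for the result of replacing $z_i$ by $x$. A vector $z$ is
a \emph{Nash equilibrium} if $c_i(x,z_{-i})\ge c_i(z)$ for all $i$ and $x$, and
an \emph{optimal solution} if it minimizes $c$. The \emph{price of stability}
(PoS) is the ratio of the least social cost of an equilibrium to the optimal
social cost, with $0/0$ read as $1$.

\section{Tree Metrics}\label{sec:tree}

We begin by comparing a move in the tree with its first step.

\begin{observation}\label{obs:edge}
Let $uv$ be the first edge on the path in $T$ from $u$ to a node $x\neq u$.
Set $\sigma(p)=+1$ for the nodes $p$ on $u$'s side of this edge, and
$\sigma(p)=-1$ for those on $v$'s side. Then for every node $p$,
\begin{align}
d(v,p)-d(u,p)&=\sigma(p)\,d(u,v), \label{eq:step}\\
d(x,p)-d(u,p)&\ge\sigma(p)\,d(u,x). \label{eq:jump}
\end{align}
\end{observation}
\begin{proof}
If $\sigma(p)=+1$, the paths from $p$ to $v$ and to $x$ pass through $u$, so
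both lines are equalities. If $\sigma(p)=-1$, the path from $p$ to $u$ passes
through $v$, which gives \eqref{eq:step}, and \eqref{eq:jump} is the triangle
inequality.
\end{proof}

This is all we need to know about trees.

\begin{theorem}\label{thm:main}
For a tree metric and any real $\alpha\in[0,\frac12]$, every optimal solution
is a Nash equilibrium. In particular, $PoS=1$.
\end{theorem}
\begin{proof}
Suppose that in an optimal solution $y$, player $i$ can lower her cost by
moving from $u=y_i$ to $x$. Take $v$ and $\sigma$ from
Observation~\ref{obs:edge}, and let $m=\sum_{j\in N(i)}\sigma(y_j)$. By
\eqref{eq:jump},
\begin{equation}\label{eq:gain}
0>c_i(x,y_{-i})-c_i(y)\ge\big(\alpha\,\sigma(s_i)+(1-\alpha)m\big)\,d(u,x).
\end{equation}
Hence $(1-\alpha)m<\alpha\le 1-\alpha$, and since $m$ is an integer, $m\le0$.
Now move player $i$ to $v$ instead. By \eqref{eq:step},
$$c(v,y_{-i})-c(y)=\big(\alpha\,\sigma(s_i)+2(1-\alpha)m\big)\,d(u,v).$$
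This is negative, because $\alpha\,\sigma(s_i)+(1-\alpha)m<0$ by
\eqref{eq:gain} and the additional term $(1-\alpha)m$ is at most $0$. This
contradicts the optimality of $y$.
\end{proof}

It is important that the player stops at $v$. For example, let $T$ be the path
$0,1,2,3$ with unit lengths, let $\alpha=\frac12$, and consider a player at $3$
who prefers $0$ and whose two neighbors are at $2$. Jumping to $0$ saves her
$\frac12$ but raises the social cost by $\frac12$, whereas stepping to $2$
lowers the social cost by $\frac52$.

\section{Extension for $\alpha>\frac12$}\label{sec:large}

When preferences are stronger, an optimal solution may be unstable. Fix
$\frac12<\alpha<1$, and let $\beta=\frac{\alpha}{1-\alpha}$ and
$r=\lceil\beta\rceil-1$, so that $1\le r<\beta\le r+1$. Put
$$P(z)=\sum_{i\in V}d(z_i,s_i),\qquad Q(z)=\sum_{\{i,j\}\in E}d(z_i,z_j).$$
The social cost is then $(1-\alpha)(\beta P+2Q)$.

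The standard potential argument \cite{adktwr} finds an equilibrium by
minimizing $\beta P+Q$, and loses a factor of $2$ \cite[Claim 2.2]{cko}. We do
better by lowering $\beta$, which is harmless as long as we do not reach an
integer. (A similar rounding of parameters appears in the analysis of
best-response dynamics in \cite{fgv}.)

\begin{claim}\label{clm:large}
If $r<\gamma<\beta$, then every minimizer $z$ of $\gamma P+Q$ is a Nash
equilibrium.
\end{claim}
\begin{proof}
Suppose that player $i$ gains by moving from $u=z_i$ to $x$. Take $v$ and
$\sigma$ as before, and let $m=\sum_{j\in N(i)}\sigma(z_j)$. Inequality
\eqref{eq:gain} used neither optimality nor the bound on $\alpha$, so
$\beta\sigma(s_i)+m<0$. It follows that $\gamma\sigma(s_i)+m<0$: for
$\sigma(s_i)=+1$ this holds because $\gamma<\beta$, and for $\sigma(s_i)=-1$
the integer $m<\beta$ is at most $r<\gamma$. By \eqref{eq:step}, moving $i$ to
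$v$ changes $\gamma P+Q$ by $(\gamma\sigma(s_i)+m)\,d(u,v)<0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:large}
For a tree metric and $\frac12<\alpha<1$,
$$PoS\le\frac{2r}{\beta}
 =2\Big\lceil\frac{\alpha}{1-\alpha}-1\Big\rceil\cdot\frac{1-\alpha}{\alpha}.$$
\end{theorem}
\begin{proof}
Take $\gamma$ and $z$ as in Claim~\ref{clm:large}, and let $y$ be an optimal
solution. Since $\beta\le r+1\le 2r<2\gamma$,
$$\beta P(z)+2Q(z)\le2\big(\gamma P(z)+Q(z)\big)\le2\big(\gamma P(y)+Q(y)\big)
\le\frac{2\gamma}{\beta}\big(\beta P(y)+2Q(y)\big).$$
Thus $PoS\le2\gamma/\beta$, and we let $\gamma$ decrease to $r$.
\end{proof}

The star of \cite[Claim 3.7]{cko} shows that the bound is tight, even when $T$
is a single edge $AB$ of length $1$. Its center prefers $B$ and its $r$ leaves
prefer $A$. In an equilibrium the leaves play $A$, since $\alpha>1-\alpha$, and
so the center plays $B$, since $(1-\alpha)r<\alpha$. This costs $2(1-\alpha)r$,
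while a consensus on $A$ costs $\alpha$.

\section{The Anchored Preference Game}\label{sec:anchored}

We close with the variant from \cite[Section 6]{cko} in which each node of $G$
is either \emph{fixed} or \emph{strategic}. A fixed node $j$ always plays
$z_j=s_j$ and pays nothing. A strategic node $i$ chooses $z_i$ freely and pays
$\sum_{j\in N(i)}d(z_i,z_j)$. Let $k\ge2$ be an upper bound on the number of
fixed neighbors of a strategic node.

In this section, $P(z)$ is the sum of $d(z_i,z_j)$ over the edges with exactly
one strategic endpoint, and $Q(z)$ is the same sum over the edges with two. The
social cost is $P+2Q$.

\begin{claim}\label{clm:anchored}
If $\frac{k-1}{k}<\gamma<1$, then every minimizer $z$ of $\gamma P+Q$ is a Nash
equilibrium.
\end{claim}
\begin{proof}
Suppose that a strategic node $i$ gains by moving from $u=z_i$ to $x$, and take
$v$ and $\sigma$ from Observation~\ref{obs:edge}. Let $a$ and $m$ be the sums
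of $\sigma(z_j)$ over its fixed and its strategic neighbors respectively. By
\eqref{eq:jump}, the integer $a+m$ is negative. As $a\ge-k$, we get
$$\gamma a+m=(a+m)-(1-\gamma)a\le-1+(1-\gamma)k<0.$$
By \eqref{eq:step}, moving $i$ to $v$ changes $\gamma P+Q$ by
$(\gamma a+m)\,d(u,v)<0$, a contradiction.
\end{proof}

\begin{theorem}
For an anchored preference game on a tree metric, $PoS\le\frac{2(k-1)}{k}$. In
particular, $PoS=1$ if no strategic node has more than two fixed neighbors.
\end{theorem}
\begin{proof}
Take $\gamma$ and $z$ as in Claim~\ref{clm:anchored}, and let $y$ be an optimal
solution. Since $2\gamma>1$,
$$P(z)+2Q(z)\le2\big(\gamma P(z)+Q(z)\big)\le2\big(\gamma P(y)+Q(y)\big)
\le2\gamma\big(P(y)+2Q(y)\big).$$
Thus $PoS\le2\gamma$, and we let $\gamma$ decrease to $\frac{k-1}{k}$.
\end{proof}

An instance attaining this bound is given at the end of \cite[Section 6]{cko}.

\begin{thebibliography}{9}

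\bibitem{adktwr}
E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and
T.~Roughgarden.
The price of stability for network design with fair cost allocation.
\emph{SIAM Journal on Computing}, 38(4):1602--1623, 2008.

\bibitem{cko}
F.~Chierichetti, J.~Kleinberg, and S.~Oren.
On discrete preferences and coordination.
arXiv:1304.8125, 2013. Also in \emph{Proc.\ ACM EC}, pages 233--250, 2013, and
\emph{Journal of Computer and System Sciences}, 93:11--29, 2018.

\bibitem{dfl}
P.~M. Dearing, R.~L. Francis, and T.~J. Lowe.
Convex location problems on tree networks.
\emph{Operations Research}, 24(4):628--642, 1976.

\bibitem{fgv}
D.~Ferraioli, P.~W. Goldberg, and C.~Ventre.
Decentralized dynamics for finite opinion games.
\emph{Theoretical Computer Science}, 648:96--115, 2016. arXiv:1311.1610.

\bibitem{goldman}
A.~J. Goldman.
Optimal center location in simple networks.
\emph{Transportation Science}, 5(2):212--221, 1971.

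\bibitem{lbnpd}
P.~R. Lolakapuri, U.~Bhaskar, R.~Narayanam, G.~R. Parija, and P.~S. Dayama.
Computational aspects of equilibria in discrete preference games.
In \emph{Proc.\ IJCAI}, 2019. arXiv:1905.11680.

\end{thebibliography}

\end{document}
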